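\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\tR}{{}^\theta\mathcal R}
\newcommand{\K}{\mathbf K}
\newcommand{\tK}{{}^\theta\mathbf K}
\newcommand{\I}{\mathsf I}
\newcommand{\m}{\mathsf m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\weyl}{\mathfrak W}
\newcommand{\sym}{\mathfrak S}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
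\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title[Cluster monomials and orientifold KLR algebras]
{Cluster monomials and irreducible representations of orientifold Khovanov--Lauda--Rouquier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an irreducible module over the KLR algebra of an arbitrary loop-free quiver with an involution, and let $L^\dagger$ be its mirror image. Our first main result is that, in characteristic zero, $L$ induces an irreducible module over the unframed orientifold KLR algebra whenever $L^\dagger\circ L$ is irreducible. Our second main result is a pairwise irreducibility criterion, which shows that the cluster monomials attached to a mirror-stable seed induce irreducible modules. In type $\mathtt A$, these monomials therefore belong to the dual canonical basis of the Enomoto--Kashiwara module, and every element of that basis has a positive Laurent expansion in them. We give applications to non-trivial framings and to affine Hecke algebras of type $\mathtt B$, including those at roots of unity.
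\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The irreducible modules over a symmetric Khovanov--Lauda--Rouquier (KLR) algebra \cite{KL,Rou1} in characteristic zero realize the dual canonical basis of a quantum unipotent coordinate ring \cite{VV1,Rou2}. The multiplicative behaviour of this basis is governed by cluster theory. Building on \cite{HL,GLS}, Kang, Kashiwara, Kim and Oh \cite{KKKO2} proved that all cluster monomials are classes of irreducible modules.

Orientifold KLR algebras \cite{VV2,PAW,Prz} are attached to a quiver with an involution $\theta$ and a framing $\lambda$. They are graded counterparts of affine Hecke algebras of classical type, and they are related by Schur--Weyl duality to quantum affine symmetric pairs \cite{AP}. For quivers of type $\mathtt A$ without fixed vertices, Varagnolo and Vasserot \cite{VV2} identified their irreducible modules with the dual canonical basis of the module ${}^\theta V(\lambda)$ of Enomoto and Kashiwara \cite{EK}. Prze\'zdziecki \cite{Prz} classified these modules by Lyndon words in type $\mathtt A_\infty$ with $\lambda=0$, and proposed that the basis should admit an interpretation in cluster theory. The purpose of this paper is to give such an interpretation.

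The main obstacle is to decide when the module $\I(L)$, induced from an irreducible KLR module $L$, is irreducible. For $p$-adic classical groups, this is the question whether $\pi\rtimes\sigma$ is irreducible, for $\sigma$ supercuspidal. Lapid and Tadi\'c \cite{LT} showed that it is reducible if the support of $\pi$ contains a point of cuspidal reducibility. In the remaining case, which corresponds to $\lambda=0$, they gave criteria for ladder representations and for small reducibility points, and asked for a general one. Ciubotaru and Heiermann \cite{CH} proved that the answer does not depend on $\sigma$. Much is known for products of Speh representations, beginning with M\oe glin's irreducibility theorem in the case of bad parity \cite{Moe}. Our approach uses no classification of irreducible modules, and it applies to every quiver with an involution.

The results are as follows. In \S\ref{sec:alg} we collect the necessary facts about orientifold KLR algebras, allowing $\theta$ to have fixed vertices. In \S\ref{sec:forms} we show that the norms of $\I(L)$ and $L^\dagger\circ L$ in the respective Grothendieck groups are computed by a single family of tensors. The first is a weighted sum of their traces, and the second is the sum of their squared lengths (Theorem~\ref{thm:norms}). In \S\ref{sec:irr} we deduce our first main result (Theorem~\ref{thm:transfer}), the transfer principle
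\[
L^\dagger\circ L\ \text{ is irreducible}\quad\Longrightarrow\quad \I(L)\ \text{ is irreducible}.
\]
More generally, the composition factors of $\I(L)$ are spread over a range of degrees at most half as wide as those of $L^\dagger\circ L$. Our second main result (Theorem~\ref{thm:pairwise}) concerns real modules $L_1,\dots,L_r$ such that the R-matrix invariant $\dd(L_a^\dagger,L_a)$ is at most one for each $a$. It states that $\I(L_1\circ\dots\circ L_r)$ is irreducible if and only if $L_a\circ L_b$ and $L_a^\dagger\circ L_b$ are irreducible for all $a\neq b$.

In \S\ref{sec:cluster} we introduce $\theta$-stable seeds. They have even variables, which are permuted by $\dagger$, and odd variables, which are sent by $\dagger$ to their own mutations. We prove that every cluster monomial which is square-free in the odd variables induces an irreducible module, and we establish Laurent positivity (Theorem~\ref{thm:cluster}). In type $\mathtt A$ we exhibit such a seed, and positivity holds for all irreducible modules (Corollary~\ref{cor:typeA}). Framings and affine Hecke algebras are treated in \S\ref{sec:appl}.

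\section*{Future work}

Several questions remain open. The transfer principle is a sufficient condition, so it does not fully answer the question of Lapid and Tadi\'c. We do not know whether the hypothesis $\dd(L_a^\dagger,L_a)\le1$ in the pairwise criterion can be replaced by the irreducibility of $\I(L_a)$. Although the irreducibility theorems hold for all quivers, we construct complete $\theta$-stable seeds only in finite type $\mathtt A$. For $\lambda\neq0$ we obtain families of irreducible modules, but no Laurent expansions.

\section{Orientifold KLR algebras}\label{sec:alg}

\subsection{Notation}

The ground field is $\C$. Unless stated otherwise, modules are graded and finite-dimensional. We write $qM$ for the shift with $(qM)_k=M_{k-1}$.

Let $\Gamma$ be a quiver without loops, with vertex set $J$ and with $a_{ij}<\infty$ arrows from $i$ to $j$. Let $\theta$ be a contravariant involution of $\Gamma$. This means that $\theta$ sends an arrow $i\to j$ to an arrow $\theta j\to\theta i$, and fixes each arrow of the form $i\to\theta i$. Fixed vertices are allowed. Equip $\Z[J]$ with the form $i\cdot j=2\delta_{ij}-a_{ij}-a_{ji}$. Define an additive function $\eta\colon\N[J]\to\N$ and a quadratic function $c$ by
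\begin{equation}\label{eq:eta}
\eta(i)=a_{i,\theta i}+\delta_{i,\theta i},\qquad
c(\gamma)=-\tfrac12\bigl(\gamma\cdot\theta\gamma+\eta(\gamma)+\eta(\theta\gamma)\bigr).
\end{equation}
Then $c(\theta\gamma)=c(\gamma)$ and
\begin{equation}\label{eq:c}
c(i)=-2\delta_{i,\theta i},\qquad c(\gamma+\gamma')=c(\gamma)+c(\gamma')-\theta\gamma\cdot\gamma'.
\end{equation}

The group $\weyl_n=\langle s_0,\dots,s_{n-1}\rangle$ of signed permutations acts on words $\nu\in J^n$ and on $\C[x_1,\dots,x_n]$. Here $s_0$ replaces $\nu_1$ by $\theta\nu_1$ and $x_1$ by $-x_1$. Set $|\nu|=\sum_k\nu_k$ and $\nu^\dagger=\theta(\nu_n)\cdots\theta(\nu_1)$. Let $\mathtt D_n$ be the set of shortest representatives of $\weyl_n/\sym_n$. Its longest element is $w_n\colon l\mapsto-(n+1-l)$. The coset $w_n\sym_n$ consists of the elements with $n$ sign changes.

\subsection{Reminder on orientifold KLR algebras}\label{ss:def}

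Let $\lambda\in\N[J]$ vanish on the fixed vertices. Let $\alpha=\beta+\theta\beta$, where $\beta\in\N[J]$ has height $n$. Consider the space $\bigoplus_\nu\C[x_1,\dots,x_n]e(\nu)$, where $\nu$ runs over the words with $|\nu|+\theta|\nu|=\alpha$. The \emph{orientifold KLR algebra} $\tR(\alpha;\lambda)$ is the algebra of operators on this space generated by the projections $e(\nu)$, the multiplications by $x_l$, and
\begin{align*}
\tau_k\cdot fe(\nu)&=\begin{cases}
(x_k-x_{k+1})^{-1}(s_kf-f)\,e(\nu)&\text{if }\nu_k=\nu_{k+1},\\
(x_{k+1}-x_k)^{a_{\nu_k\nu_{k+1}}}s_k(f)\,e(s_k\nu)&\text{otherwise},\end{cases}\\
\tau_0\cdot fe(\nu)&=\begin{cases}
x_1^{-1}(s_0f-f)\,e(\nu)&\text{if }\nu_1=\theta\nu_1,\\
(-x_1)^{\lambda(\nu_1)}s_0(f)\,e(s_0\nu)&\text{otherwise},\end{cases}
\end{align*}
where $1\le k<n$. It is graded by $\deg e(\nu)=0$, $\deg x_l=2$ and
\[
\deg\tau_ke(\nu)=-\nu_k\cdot\nu_{k+1},\qquad
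\deg\tau_0e(\nu)=c(\nu_1)+\lambda(\nu_1)+\lambda(\theta\nu_1).
\]

We use the following facts from \cite[\S2]{Prz}. Fix a reduced expression for each $w\in\weyl_n$. Then the elements $\tau_wx_1^{k_1}\cdots x_n^{k_n}e(\nu)$ form a basis, called the PBW basis. The relations $\tau_k^2=0$ and $\tau_kf=s_k(f)\tau_k$ hold up to terms with no factors $\tau$. The braid relations hold up to terms with at least three fewer factors $\tau$. None of these corrections increases the number of factors $\tau_0$. Finally, there is an anti-involution fixing all the generators. We denote the resulting duality on modules by $M\mapsto M^\flat$.

The generators other than $\tau_0$ generate the subalgebra $\R=\bigoplus_{\beta'+\theta\beta'=\alpha}\R(\beta')$, where $\R(\beta')$ is the KLR algebra of $\Gamma$. We write $X\circ Y$ for the convolution product of KLR modules, and $M\rtimes Y$ for the orientifold KLR module induced from $M\otimes Y$. Both functors are exact, they send non-zero modules to non-zero modules, and $(M\rtimes X)\rtimes Y\cong M\rtimes(X\circ Y)$.

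\emph{From now on until \S\ref{sec:appl} we assume that $\lambda=0$}, and we write $\tR=\tR(\alpha;0)$. For an $\R(\beta)$-module $X$, set
\[
\I(X)=\tR\otimes_{\R}X,\qquad\text{so that}\qquad\I(X\circ Y)\cong\I(X)\rtimes Y.
\]
The right adjoint of $\I$ is the restriction $\Res$ to $\R$. The character of a module is $\ch M=\sum_\nu\dim_q(e(\nu)M)\,\nu$.

\subsection{Duality}

The next lemma is an analogue of \cite[Theorem 2.2]{LV}. A version for type $\mathtt A_\infty$ is stated in \cite[\S4.2]{Prz}.

\begin{lemma}\label{lem:dual}
The assignment $e(\nu)\mapsto e(\nu^\dagger)$, $x_l\mapsto-x_{n+1-l}$, $\tau_k\mapsto\tau_{n-k}$ defines an involutive automorphism $r\mapsto r^\dagger$ of $\R$. If $X^\dagger$ denotes the twist of an $\R(\beta)$-module $X$ by this automorphism, then
\[
\I(X^\flat)^\flat\cong q^{-c(\beta)}\,\I(X^\dagger).
\]
\end{lemma}

\begin{proof}
Write $w=w_n$. Let $F\subset\tR$ be the span of the products of generators with fewer than $n$ factors $\tau_0$. It is an $\R$-subbimodule. By \S\ref{ss:def}, we have $\tR=F\oplus\tau_w\R$, and $F$ contains every product with fewer than $\ell(w)$ factors $\tau$. Define $t\colon\tR\to\R$ by $a\equiv\tau_wt(a)$ modulo $F$. Then $r\mapsto t(r\tau_w)$ is an algebra endomorphism of $\R$. Since $s_kw=ws_{n-k}$, it acts on the generators by the stated formulas. This proves the first claim, and shows that $t(rar')=r^\dagger t(a)r'$ for $r,r'\in\R$.

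We thus obtain a homomorphism of $\tR$-modules
\[
\I(X^\dagger)\to\Hom_\R(\tR,X)\cong\I(X^\flat)^\flat,\qquad a\otimes v\mapsto\bigl(b\mapsto t(ba)^\dagger v\bigr).
\]
It has degree $-c(\beta)$, because $\deg\tau_we(\nu)=c(|\nu|)$ by \eqref{eq:c}. For $u\in\mathtt D_n$ we have $\ell(wu^{-1})=\ell(w)-\ell(u)$. Hence $t(\tau_{wu^{-1}}\tau_{u'})=\delta_{uu'}$ for all $u'\in\mathtt D_n$ with $\ell(u')\le\ell(u)$. Given a non-zero element $\sum_u\tau_u\otimes v_u$, choose $u$ of maximal length with $v_u\ne0$. The image of the element takes the value $v_u$ at $\tau_{wu^{-1}}$. So the homomorphism is injective. It is bijective since both sides have dimension $2^n\dim X$.
\end{proof}

\subsection{Positivity of the grading}

We call an irreducible module \emph{normalized} if its character is invariant under $q\mapsto q^{-1}$. We write $P_S$ for the (infinite-dimensional) projective cover of an irreducible module $S$.

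\begin{prop}\label{pro:pos}
Every irreducible module over $\R(\beta)$ or $\tR$ has a unique normalized shift. If $S$ and $S'$ are normalized, then
\[
[P_S:S']_q\in\delta_{SS'}+q\N[[q]].
\]
\end{prop}

\begin{proof}
For $\R(\beta)$ this follows from \cite{VV1,Rou2}. For $\tR$ it follows from \cite{VV2} if $\theta$ has no fixed vertices. We adapt the argument of \cite{VV2} to the general case.

Let $V=\bigoplus_iV_i$ be a symplectic space of dimension vector $\alpha$, in which $V_i$ is paired with $V_{\theta i}$. Its graded isometry group $G$ is a product of general linear and symplectic groups. Let $E$ be the space of representations $(y_a)$ of $\Gamma$ on $V$ satisfying $\langle y_av,v'\rangle=\langle v,y_{\theta a}v'\rangle$. For a fixed arrow $a$, the form $\langle y_av,v'\rangle$ is alternating. Hence every weight of a maximal torus of $G$ on $E$ has the form $\pm x_k\pm x_l$ with $k\neq l$.

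Let $\mathcal F_\nu$ be the variety of self-orthogonal complete graded flags in $V$ whose successive quotients lie in degrees $\theta\nu_n,\dots,\theta\nu_1,\nu_1,\dots,\nu_n$. It is a copy of the flag variety of $G$. Let $\widetilde{\mathcal F}_\nu\subset E\times\mathcal F_\nu$ be the vector bundle of pairs in which the flag is stable. Let $\mathcal L_\nu$ be the direct image on $E$ of the constant perverse sheaf on $\widetilde{\mathcal F}_\nu$. Put $\mathcal L=\bigoplus_\nu\mathcal L_\nu$ and $Z=\Ext^*_G(\mathcal L,\mathcal L)$.

The algebra $Z$ is the equivariant Borel--Moore homology of $\bigsqcup\widetilde{\mathcal F}_{\nu'}\times_E\widetilde{\mathcal F}_\nu$, see \cite[\S8.6]{CG}. Each of these fibre products is stratified by the relative positions $w\in\weyl_n$ with $w\nu=\nu'$, and each stratum is a vector bundle over a $G$-orbit of pairs of flags. So each stratum contributes a free $\C[x_1,\dots,x_n]$-module of rank one. The degree of its generator is $\dim\widetilde{\mathcal F}_{\nu}+\dim\widetilde{\mathcal F}_{\nu'}$ minus twice the dimension of the stratum. This equals
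\[
\sum_H\bigl(\#\{\text{weights of $E$ vanishing on }H\}-\#\{\text{roots of $G$ vanishing on }H\}\bigr),
\]
where $H$ runs over the reflection hyperplanes of the inversions of $w$, and weights are counted with multiplicity. The sum is additive along reduced expressions, and for $w=s_k$ it equals $\deg\tau_ke(\nu)$. By the PBW theorem, $Z$ and $\tR$ have the same graded dimension.

Since $E$ has no zero weight, localization shows that $Z$ acts faithfully on $\bigoplus_\nu H_G^*(\widetilde{\mathcal F}_\nu)=\bigoplus_\nu\C[x_1,\dots,x_n]e(\nu)$, as in the proof of \cite[Proposition 3.1]{VV2}. The diagonal classes act as $e(\nu)$ and $x_l$. If $s_k\nu=\nu$, the closure of the stratum of $s_k$ acts by a Demazure operator. If $s_k\nu\neq\nu$, it acts by $s_k$ followed by multiplication by an Euler class, which is $\pm(x_{k+1}-x_k)^{a_{\nu_k\nu_{k+1}}}$ for $k\geq1$ and $1$ for $k=0$. In each case we get a non-zero multiple of $\tau_ke(\nu)$. Hence $\tR\subseteq Z$, and so $\tR=Z$.

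By the equivariant decomposition theorem \cite{BL} and the relative hard Lefschetz theorem, $\mathcal L_\nu=\bigoplus_b\mathrm{IC}_b\otimes W_{b,\nu}$. Here the $\mathrm{IC}_b$ are distinct simple perverse sheaves, and $\dim_qW_{b,\nu}$ is invariant under $q\mapsto q^{-1}$. The irreducible $Z$-modules are the shifts of the modules $\bigoplus_\nu W_{b,\nu}$. The entries of the Cartan matrix are the series $\dim_q\Ext^*_G(\mathrm{IC}_b,\mathrm{IC}_{b'})$, which lie in $\delta_{bb'}+q\N[[q]]$.
\end{proof}

\section{Grothendieck groups and bilinear forms}\label{sec:forms}

\subsection{Shuffle formulas}

Let $\K=\bigoplus_\beta\K_\beta$ and $\tK$ be the Grothendieck groups of modules over all the algebras $\R(\beta)$ and $\tR(\alpha;0)$, respectively, with scalars extended to $\Z((q))$. They have distinguished bases, given by the normalized irreducible modules. We write $|x|=\beta$ for $x\in\K_\beta$. Convolution and parabolic restriction give a product on $\K$ and a coproduct $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$.

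The character map is injective on $\K$, and turns these operations into the quantum shuffle product and deconcatenation \cite{KL}. It follows that
\begin{gather}
\Delta(xy)=\sum q^{-|x_{(2)}|\cdot|y_{(1)}|}\,x_{(1)}y_{(1)}\otimes x_{(2)}y_{(2)},\label{eq:Delta}\\
(xy)^\dagger=y^\dagger x^\dagger,\qquad\Delta(x^\dagger)=\sum x_{(2)}^\dagger\otimes x_{(1)}^\dagger,\label{eq:dagger}\\
[(X\circ Y)^\flat]=q^{|X|\cdot|Y|}\,[Y^\flat\circ X^\flat].\label{eq:bar}
\end{gather}
Moreover, normalized irreducible KLR modules are self-dual, and the product becomes commutative when the grading is forgotten.

The following is a special case of the shuffle action of \cite[\S3.5]{Prz}. It is also a graded form of a formula of Tadi\'c \cite{Tad}.

\begin{lemma}\label{lem:mackey}
For $x\in\K$, we have $\Res\I(x)=\sum q^{c(|x_{(1)}|)}\,x_{(1)}^\dagger x_{(2)}$.
\end{lemma}

\begin{proof}
An element of $\mathtt D_n$ with $k$ sign changes factors uniquely as $uw_k$, where $u\in\sym_n$ is a $(k,n-k)$-shuffle, and the lengths add. The element $\tau_{w_k}$ replaces the prefix $\mu$ of length $k$ of a word by $\mu^\dagger$, and has degree $c(|\mu|)$. The element $\tau_u$ then shuffles $\mu^\dagger$ with the rest of the word. Hence the two sides have the same character.
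\end{proof}

\subsection{Bilinear forms}

By Proposition~\ref{pro:pos}, the classes $[P_S]=\sum_{S'}[P_S:S']_q[S']$ form bases of $\K$ and $\tK$. Define $\Z((q))$-bilinear forms on $\K$ and $\tK$ by $([P_S],[S'])=\delta_{SS'}$, for normalized $S$ and $S'$. Equip $\K\otimes\K$ with the product form and the product basis. In all three cases, the Gram matrix of the distinguished basis has entries in $\Z[[q]]$ and is congruent to the identity modulo $q$.

\begin{lemma}\label{lem:form}
The form on $\K$ is symmetric and $\dagger$-invariant. For $x,y,z\in\K$ and $v\in\tK$, we have
\[
(xy,z)=(x\otimes y,\Delta z),\qquad(\I(x),v)=(x,\Res v).
\]
\end{lemma}

\begin{proof}
The Cartan matrix of $\R(\beta)$ is symmetric because the normalized irreducible modules are self-dual. It is preserved by the algebra isomorphism $\dagger$.

Induction is exact and shifts degrees by a bounded amount, so $\I[P_T]=[\I(P_T)]$. Let $T$ and $S$ be normalized. Then $([\I(P_T)],[S])$ is the graded multiplicity $p(q)$ of $P_S$ in the projective module $\I(P_T)$. By adjunction, $p(q^{-1})=[\Res S:T]_q$. The latter is invariant under $q\mapsto q^{-1}$, since $\ch S$ is invariant and $\ch$ is injective on $\K$. Hence $p(q)=([P_T],[\Res S])$. This proves the second identity. The same argument applied to convolution proves the first.
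\end{proof}

Let $v\ne0$ be an element of $\K$, $\K\otimes\K$ or $\tK$. Expand it in the distinguished basis as
\[
v=q^{-d(v)}\Bigl(\sum_b v_b\,b+O(q)\Bigr),
\]
where the integers $v_b$ are not all zero. Set $\m(v)=\sum_bv_b^2$. Then
\begin{equation}\label{eq:lead}
(v,v)\in q^{-2d(v)}\bigl(\m(v)+q\Z[[q]]\bigr).
\end{equation}
For a non-zero module $M$, we write $d(M)$ and $\m(M)$ for the invariants of $[M]$. We define the \emph{width} of $M$ by
\[
\wid(M)=d(M)+d(M^\flat).
\]
The duality $\flat$ permutes the normalized irreducible modules and reverses shifts. So $\wid(M)$ is the difference between the highest and the lowest power of $q$ in the expansion of $[M]$. In particular, $\wid(M)\geq0$, and
\begin{equation}\label{eq:test}
M\text{ is irreducible}\iff\wid(M)=0\text{ and }\m(M)=1.
\end{equation}
Testing irreducibility by \eqref{eq:lead} and \eqref{eq:test} is a version of the characterization of canonical bases by almost orthonormality \cite[\S14.2]{Lus}.

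\subsection{Comparison of norms}

Fix a non-zero element $x\in\K_\beta$. We write $\Delta x=\sum x_{(1)}\otimes x_{(2)}=\sum x'_{(1)}\otimes x'_{(2)}$ for two independent copies of its coproduct. For $0\le\gamma\le\beta$, define
\[
B_\gamma=q^{-\gamma\cdot\gamma/2}\sum_{|x_{(1)}|=\gamma}(x'_{(1)},x_{(1)}^\dagger)\;x'_{(2)}\otimes x_{(2)}\ \in\ \K\otimes\K.
\]
Note that $\gamma\cdot\gamma$ is even. Let $\tr\colon\K\otimes\K\to\Z((q))$ be the map $y\otimes z\mapsto(y,z)$.

\begin{theorem}\label{thm:norms}
We have
\[
(\I(x),\I(x))=\sum_{\gamma=\theta\gamma}q^{-\eta(\gamma)}\tr B_\gamma,
\qquad
(x^\dagger x,x^\dagger x)=\sum_\gamma(B_\gamma,B_\gamma).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mackey} and~\ref{lem:form},
\[
(\I(x),\I(x))=\sum q^{c(|x_{(1)}|)}(x,x_{(1)}^\dagger x_{(2)})
=\sum q^{c(|x_{(1)}|)}(x'_{(1)},x_{(1)}^\dagger)(x'_{(2)},x_{(2)}).
\]
Only the terms in which $\gamma=|x_{(1)}|$ is fixed by $\theta$ contribute. For such $\gamma$, \eqref{eq:eta} gives $c(\gamma)=-\gamma\cdot\gamma/2-\eta(\gamma)$. This proves the first identity.

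Let $y$ and $y'$ be two further copies of $x$. By \eqref{eq:Delta} and \eqref{eq:dagger},
\[
\Delta(y^\dagger x)=\sum q^{-\theta|y_{(1)}|\cdot|x_{(1)}|}\;y_{(2)}^\dagger x_{(1)}\otimes y_{(1)}^\dagger x_{(2)}.
\]
We pair this with $x^\dagger\otimes x$. Only the terms with $\theta|y_{(1)}|=|x_{(1)}|$ contribute. Calling this common weight $\gamma$, and using the $\dagger$-invariance of the form, we get
\begin{align*}
(x^\dagger x,x^\dagger x)
&=\sum q^{-\gamma\cdot\gamma}\,(x,x_{(1)}^\dagger y_{(2)})\,(x,y_{(1)}^\dagger x_{(2)})\\
&=\sum q^{-\gamma\cdot\gamma}\,(x'_{(1)},x_{(1)}^\dagger)\,(x'_{(2)},y_{(2)})\,(y_{(1)},{y'}_{\!(1)}^{\dagger})\,(x_{(2)},y'_{(2)}).
\end{align*}
For fixed $\gamma$, the last sum is the pairing of $B_\gamma$, written in terms of $(x',x)$, with $B_\gamma$, written in terms of $(y,y')$.
\end{proof}

\begin{corollary}\label{cor:key}
The integer
\[
\sigma(x)=d(x^\dagger x)+\eta(\beta)-2d(\I(x))
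\]
is non-negative whenever $x\in\K_\beta$ is the class of a non-zero module. If $\sigma(x)=0$, then $\m(\I(x))\le\m(x^\dagger x)$.
\end{corollary}

\begin{proof}
Let $h=d(x^\dagger x)$. By \eqref{eq:lead}, each non-zero term $(B_\gamma,B_\gamma)$ has a positive leading coefficient. So no leading terms cancel in the second identity of Theorem~\ref{thm:norms}. It follows that
\[
B_\gamma=q^{-h}\Bigl(\sum_{S,S'}t^\gamma_{SS'}\,[S]\otimes[S']+O(q)\Bigr),
\qquad\sum_{\gamma,S,S'}(t^\gamma_{SS'})^2=\m(x^\dagger x),
\]
for some integers $t^\gamma_{SS'}$. Hence $\tr B_\gamma\in q^{-h}(\sum_St^\gamma_{SS}+q\Z[[q]])$.

We have $\eta(\gamma)\le\eta(\beta)$ for all $\gamma\le\beta$. The first identity now shows that $(\I(x),\I(x))\in q^{-h-\eta(\beta)}\Z[[q]]$. By \eqref{eq:lead}, this means that $\sigma(x)\ge0$. If $\sigma(x)=0$, then $\m(\I(x))$ is the coefficient of $q^{-h-\eta(\beta)}$. This coefficient is the sum of the $t^\gamma_{SS}$ over all $S$ and all $\gamma=\theta\gamma$ with $\eta(\gamma)=\eta(\beta)$. Since $t\le t^2$ for every integer $t$, it is at most $\m(x^\dagger x)$.
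\end{proof}

\section{Irreducibility of induced modules}\label{sec:irr}

\subsection{Reminder on real modules}

Two irreducible KLR modules \emph{commute} if their convolution product is irreducible. This relation is symmetric, and it is preserved by $\dagger$. An irreducible module is \emph{real} if it commutes with itself. Let $\Lambda(L,N)$ be the degree of the renormalized R-matrix $L\circ N\to N\circ L$, and set $\dd(L,N)=\frac12(\Lambda(L,N)+\Lambda(N,L))$.

\begin{theorem}[Kang--Kashiwara--Kim--Oh]\label{thm:KKKO}
Let $L$ and $N$ be normalized irreducible modules, one of which is real.
\begin{enumerate}
\item The head of $L\circ N$ is irreducible. It is $q^{-(\Lambda(L,N)+|L|\cdot|N|)/2}$ times a normalized module.
\item The functions $\Lambda(L,-)$ and $\Lambda(-,L)$ are additive on convolution products.
\item A convolution product of pairwise commuting real modules is irreducible and real.
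\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{KKKO1} and \cite[\S3]{KKKO2}.
\end{proof}

By Proposition~\ref{pro:pos}, $\R(\beta)$ is graded Morita equivalent to a non-negatively graded algebra with semisimple part of degree zero. Hence the composition factors of a module which occur with the lowest power of $q$ form a semisimple quotient. In the situation of Theorem~\ref{thm:KKKO}, we deduce, using \eqref{eq:bar}, that
\begin{equation}\label{eq:real}
\begin{gathered}
\m(L\circ N)=1,\qquad 2d(L\circ N)=\Lambda(L,N)+|L|\cdot|N|,\\
\wid(L\circ N)=\dd(L,N).
\end{gathered}
\end{equation}
In particular, $\Lambda(L,N)=\Lambda(N^\dagger,L^\dagger)$. Also, $L$ and $N$ commute if and only if $\dd(L,N)=0$, and in that case
\begin{equation}\label{eq:comm}
[L][N]=q^{-\Lambda(L,N)}[N][L].
\end{equation}

\subsection{The transfer principle}

\begin{theorem}\label{thm:transfer}
Let $L$ be an irreducible $\R(\beta)$-module.
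\begin{enumerate}
\item We have $2\wid(\I(L))\le\wid(L^\dagger\circ L)$.
\item If $L^\dagger\circ L$ is irreducible, then $\I(L)$ is irreducible.
\item If $L$ is real and $\dd(L^\dagger,L)\le1$, then $\I(L)$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $L$ is normalized. By \eqref{eq:bar} and Lemma~\ref{lem:dual},
\begin{align}
\wid(L^\dagger\circ L)&=d(L^\dagger\circ L)+d(L\circ L^\dagger)-\beta\cdot\theta\beta,\notag\\
\wid(\I(L))&=d(\I(L))+d(\I(L^\dagger))+c(\beta).\label{eq:wI}
\end{align}
Write $\sigma(L)=\sigma([L])$. Together with \eqref{eq:eta}, these formulas give
\begin{equation}\label{eq:main}
\wid(L^\dagger\circ L)=2\wid(\I(L))+\sigma(L)+\sigma(L^\dagger).
\end{equation}
By Corollary~\ref{cor:key}, all three terms on the right are non-negative integers. This proves (1).

In the situation of (2) or (3), the left-hand side of \eqref{eq:main} is at most one, and $\m(L^\dagger\circ L)=\m(L\circ L^\dagger)=1$. Hence $\wid(\I(L))=0$, and at least one of $\sigma(L)$ and $\sigma(L^\dagger)$ vanishes. Since $\I(L)$ and $\I(L^\dagger)$ are dual up to a shift, we may assume that $\sigma(L)=0$. Then $\m(\I(L))=1$ by Corollary~\ref{cor:key}, and \eqref{eq:test} applies.
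\end{proof}

\begin{remark}
The bound in (3) is sharp. Let $i$ and $j$ be joined by a single arrow, and suppose that neither is equal or adjacent to $\theta i$ or $\theta j$. Then $L=L(\theta i)\circ L(j)$ is real, with $\dd(L^\dagger,L)=2$. The module $\I(L)\cong\I(L(i)\circ L(j))$ is reducible.
\end{remark}

\subsection{The pairwise criterion}

The invariant $\dd(L^\dagger,L)$ grows when we take products, so Theorem~\ref{thm:transfer} does not apply to them directly. We will show that the vanishing of $\sigma$ is nevertheless preserved.

\begin{lemma}\label{lem:flip}
If $\I(L)$ is irreducible, then $\I(L^\dagger)\cong q^k\,\I(L)$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
The module $L$ is irreducible, and we may take it to be normalized. By Lemma~\ref{lem:dual} and Proposition~\ref{pro:pos}, $\ch\I(L^\dagger)=q^k\ch\I(L)$ for some $k$. Put $z=[L^\dagger]-q^k[L]$. Then $\Res\I(z)=0$, so $(\I(z),\I(z))=0$ by Lemma~\ref{lem:form}. Now \eqref{eq:lead} forces $\I(z)=0$.
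\end{proof}

For a real $\R(\beta)$-module $L$, set
\[
\kappa(L)=\tfrac12\bigl(\Lambda(L^\dagger,L)+\eta(\beta)-\eta(\theta\beta)\bigr).
\]
We say that $L$ is \emph{tight} if $[\I(L^\dagger)]=q^{\kappa(L)}[\I(L)]$. This property is unaffected by shifts.

\begin{lemma}\label{lem:tight}
Let $L$, $L_1$ and $L_2$ be real modules.
\begin{enumerate}
\item $L$ is tight if and only if $\I(L)$ is irreducible and $\sigma(L)=0$.
\item If $\dd(L^\dagger,L)\le1$, then $L$ or $L^\dagger$ is tight.
\item If $L_1$ and $L_2$ are tight, and $L_2$ commutes with $L_1$ and $L_1^\dagger$, then $L_1\circ L_2$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the modules are normalized. By Lemma~\ref{lem:flip}, either condition in (1) implies that $[\I(L^\dagger)]=q^k[\I(L)]$ for some $k$. By \eqref{eq:eta} and \eqref{eq:real}, we have $\kappa(L)=d(L^\dagger\circ L)+\eta(\beta)+c(\beta)$. So \eqref{eq:wI} becomes
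\[
\wid(\I(L))=2d(\I(L))-k+c(\beta)=\kappa(L)-k-\sigma(L).
\]
Thus $k=\kappa(L)$ if and only if the non-negative integers $\wid(\I(L))$ and $\sigma(L)$ both vanish. If they do, then $\m(\I(L))=1$ by Corollary~\ref{cor:key} and \eqref{eq:real}. This proves (1). Part (2) follows from (1), Theorem~\ref{thm:transfer} and \eqref{eq:main}.

For (3), put $y_a=[L_a]$, $\kappa_a=\kappa(L_a)$ and $\Lambda=\Lambda(L_1^\dagger,L_2)=\Lambda(L_2^\dagger,L_1)$. Using $\I(yz)=\I(y)\rtimes z$ and \eqref{eq:comm}, we compute
\[
\I(y_2^\dagger y_1^\dagger)=q^{\kappa_2}\I(y_2y_1^\dagger)=q^{\kappa_2+\Lambda}\I(y_1^\dagger y_2)=q^{\kappa_1+\kappa_2+\Lambda}\I(y_1y_2).
\]
By Theorem~\ref{thm:KKKO}, $L_1\circ L_2$ is real and $\kappa(L_1\circ L_2)=\kappa_1+\kappa_2+\Lambda$.
\end{proof}

\begin{theorem}\label{thm:pairwise}
Let $L_1,\dots,L_r$ be real modules, not necessarily distinct, such that $\dd(L_a^\dagger,L_a)\le1$ for all $a$. The following are equivalent:
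\begin{enumerate}
\item $\I(L_1\circ\dots\circ L_r)$ is irreducible,
\item $L_a\circ L_b$ and $L_a^\dagger\circ L_b$ are irreducible for all $a\ne b$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds for arbitrary irreducible modules $L_a$.
\end{theorem}

\begin{proof}
We ignore shifts. Assume (1). By exactness, $L_1\circ\dots\circ L_r$ is irreducible, so it does not depend on the order of the factors. Placing $L_a$ first and $L_b$ second, we see that $\I(L_a)$ and $\I(L_a\circ L_b)$ are irreducible. By Lemma~\ref{lem:flip}, $\I(L_a^\dagger\circ L_b)\cong\I(L_a)\rtimes L_b$ is irreducible as well. This implies (2).

Assume (2). By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:flip}, $\I(L_a)\cong\I(L_a^\dagger)$ for each $a$. Any factor can be moved to the first position. Hence replacing $L_a$ by $L_a^\dagger$ does not change $\I(L_1\circ\dots\circ L_r)$. It also preserves the hypotheses and condition (2). By part (2) of Lemma~\ref{lem:tight}, we may therefore assume that every $L_a$ is tight.

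By Theorem~\ref{thm:KKKO}, the module $L_1\circ\dots\circ L_{a-1}$ is real, and both it and its mirror image commute with $L_a$. Part (3) of Lemma~\ref{lem:tight} and induction show that $L_1\circ\dots\circ L_r$ is tight. We conclude by part (1) of the same lemma.
\end{proof}

\begin{corollary}\label{cor:powers}
For an irreducible module $L$, the following are equivalent:
\begin{enumerate}
\item $\I(L\circ L)$ is irreducible,
\item $L\circ L$ and $L^\dagger\circ L$ are irreducible,
\item $\I(L^{\circ r})$ is irreducible for all $r\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pairwise} with all the $L_a$ equal to $L$.
\end{proof}

\section{Cluster monomials}\label{sec:cluster}

\subsection{$\theta$-stable seeds}

In this section we identify modules which differ by a shift, and specialize classes at $q=1$. Let $w$ be an element of the Weyl group of $\Gamma$. Let $\mathcal C_w$ be the monoidal category of KLR modules which categorifies the unipotent coordinate ring attached to $w$.

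By \cite{GLS,KKKO2}, the Grothendieck ring of $\mathcal C_w$ is a cluster algebra, and each of its seeds is realized by a family $(X_k)_{k\in\mathsf K}$ of pairwise commuting real modules. The mutation at an exchangeable index $k$ replaces $X_k$ by a real module $X_k'$ with $\dd(X_k,X_k')=1$. Writing $\xi_k=[X_k]$ and $\xi_k'=[X_k']$, we have
\begin{equation}\label{eq:exch}
\xi_k\xi_k'=Q_k:=\prod_{b_{lk}>0}\xi_l^{b_{lk}}+\prod_{b_{lk}<0}\xi_l^{-b_{lk}},
\end{equation}
where $(b_{lk})$ is the exchange matrix.

\begin{definition}
A seed is \emph{$\theta$-stable} if $\mathsf K$ is partitioned into \emph{even} and \emph{odd} indices in such a way that:
\begin{enumerate}
\item $\dagger$ permutes the modules $X_k$ with $k$ even,
\item every odd $k$ is exchangeable, and $X_k^\dagger\cong X_k'$,
\item $b_{lk}=0$ if $k$ and $l$ are odd.
\end{enumerate}
For $\mathbf n\in\N^{\mathsf K}$, let $X^{\mathbf n}$ be the convolution product of the modules $X_k^{\circ n_k}$. A \emph{$\theta$-cluster monomial} of the seed is a module $\I(X^{\mathbf n})$ with $n_k\le1$ for all odd $k$.
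\end{definition}

\begin{theorem}\label{thm:cluster}
Fix a $\theta$-stable seed in $\mathcal C_w$.
\begin{enumerate}
\item The module $\I(X^{\mathbf n})$ is irreducible if and only if $n_k\le1$ for all odd $k$.
\item Let $M$ be a composition factor of $\I(N)$, for some $N\in\mathcal C_w$. There exists $\mathbf a\in\N^{\mathsf K}$, supported on the even indices, such that every composition factor of $M\rtimes X^{\mathbf a}$ is a $\theta$-cluster monomial of the seed.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\dd(X_k^\dagger,X_k)=0$ for even $k$, and $\dd(X_k^\dagger,X_k)=1$ for odd $k$. If $k$ is even, then $X_k^\dagger$ belongs to the seed, so it commutes with every $X_l$. If $k$ is odd, then $X_k^\dagger$ belongs to the seed mutated at $k$. So it commutes with every $X_l$ for $l\ne k$, but not with $X_k$. Part (1) now follows from Theorem~\ref{thm:pairwise}.

For (2), let $A$ be the subring generated by all the $\xi_k$ and by the $\xi_k'$ with $k$ odd. Let $k$ be odd. By (1) and Lemma~\ref{lem:flip}, $\I(\xi_k)=\I(\xi_k')$. Hence, for $z\in A$,
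\begin{equation}\label{eq:square}
\I(\xi_k'z)=\I(\xi_kz),\qquad\I(\xi_k^2z)=\I(\xi'_k\xi_kz)=\I(Q_kz).
\end{equation}
The binomial $Q_k$ involves only even variables. By induction on the degree in the odd variables, $\I(A)$ lies in the span of the $\theta$-cluster monomials.

By the Laurent phenomenon, we can write $[N]=\sum_{\mathbf r}f_{\mathbf r}\prod_{k\text{ odd}}\xi_k^{r_k}$, where the $f_{\mathbf r}$ are Laurent polynomials in the even variables. Fix $\mathbf r$ and mutate at all odd $k$ with $r_k<0$. These mutations commute and do not alter the binomials $Q_k$ with $k$ odd. The class $[N]$ is also a Laurent polynomial in the new seed. Substituting $\xi_k=Q_k/\xi_k'$, we find that $f_{\mathbf r}$ is divisible by $\prod_{r_k<0}Q_k^{-r_k}$. Therefore the $\mathbf r$-th term of $[N]$ is a Laurent polynomial in the even variables times
\[
\prod_{r_k\geq0}\xi_k^{r_k}\prod_{r_k<0}(\xi_k')^{-r_k}.
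\]
It follows that $[N\circ X^{\mathbf a}]\in A$ for some $\mathbf a$ supported on the even indices.

Thus $[\I(N\circ X^{\mathbf a})]$ is a linear combination of $\theta$-cluster monomials. These are irreducible by (1), so they account for all the composition factors of $\I(N\circ X^{\mathbf a})$. Finally, $M\rtimes X^{\mathbf a}$ is a subquotient of this module.
\end{proof}

Part (2) says that $[M]$ has a Laurent expansion with non-negative coefficients, in which only even variables are inverted and odd variables occur at most linearly. With the grading restored, the coefficients lie in $\N[q^{\pm1}]$. The passage from irreducibility to positivity follows Hernandez and Leclerc \cite[\S2]{HL}.

\subsection{A $\theta$-stable seed in type $\mathtt A$}

Let $\Gamma$ be the linearly oriented quiver with vertices $-\frac{N-1}2,-\frac{N-3}2,\dots,\frac{N-1}2$, and let $\theta j=-j$. Let $w$ be the longest element, so that $\mathcal C_w$ contains all the KLR modules.

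Positive roots correspond to segments, and we write $(m,p)$ for the segment with $m$ vertices and centre $p$. Ordering the segments by their centres, with ties broken arbitrarily, gives a convex order. In the corresponding reduced expression of $w$, two segments carry the same simple reflection if and only if they have the same length. The cuspidal module $L(m,p)$ is one-dimensional, and $L(m,p)^\dagger=L(m,-p)$.

Let $W(k,m,p)$ be the determinantial module of the run of $k$ consecutive segments of length $m$ with average centre $p$. It is the head of the product of their cuspidal modules, taken in monotone order. Since $\dagger$ reverses products,
\[
W(k,m,p)^\dagger=W(k,m,-p).
\]
We set $W(0,m,p)$ and $W(k,0,p)$ equal to the unit object. For $k,m\ge1$ with $k+m\le N+1$, put
\[
X_{k,m}=\begin{cases}W(k,m,0)&\text{if $N+1-k-m$ is even},\\ W(k,m,\frac12)&\text{if $N+1-k-m$ is odd},\end{cases}
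\]
and call the index $(k,m)$ even or odd accordingly.

\begin{corollary}\label{cor:typeA}
The modules $X_{k,m}$ form a $\theta$-stable seed. Its $\theta$-cluster monomials are irreducible, and every irreducible $\tR(\alpha;0)$-module has a positive Laurent expansion in them, in the sense of Theorem~\ref{thm:cluster}.
\end{corollary}

\begin{proof}
We use the theory of $\mathbf i$-boxes of \cite{KKOP}, in the form established for $\mathcal C_w$ in \cite{KK}. Exhaust the ordered list of segments by intervals, adding one segment at a time. At each step, record the determinantial module of the run formed by those segments in the interval which have the same length as the new one. The recorded modules form a seed. If two consecutive steps add segments of equal length at opposite ends, then interchanging these steps is a mutation, and its exchange relation is a T-system.

Add the segments with centre $0$, then those with centre $\frac12$, then $-\frac12$, then $1$, then $-1$, and so on. A segment $(m,p)$ with $p>0$ records $W(2p,m,\frac12)$. A segment $(m,-p)$ with $p\geq0$ records $W(2p+1,m,0)$. So the resulting seed consists of the $X_{k,m}$, however the ties are broken.

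Given an odd index $(k,m)$, we may break the ties so that $(m,\frac k2)$ and $(m,-\frac k2)$ are added consecutively. Interchanging them replaces $X_{k,m}$ by $W(k,m,-\frac12)=X_{k,m}^\dagger$. The T-system reads
\[
[X_{k,m}][X_{k,m}^\dagger]=[X_{k+1,m}][X_{k-1,m}]+[X_{k,m+1}][X_{k,m-1}].
\]
Only even variables occur on the right, and each even variable is fixed by $\dagger$. Hence the seed is $\theta$-stable. Finally, every irreducible module $M$ is a quotient of $\I(\Res M)$, so Theorem~\ref{thm:cluster} applies to it.
\end{proof}

As $N$ runs through the even integers, these quivers exhaust the $\mathtt A_\infty$ quiver studied in \cite{Prz}. By \cite{VV2}, Corollary~\ref{cor:typeA} then says that, up to powers of $q$, the dual canonical basis of ${}^\theta V(0)$ contains all the $\theta$-cluster monomials. It also says that each element of this basis has a positive Laurent expansion in them. For $N=2$, the ring $A$ in the proof of Theorem~\ref{thm:cluster} is the whole Grothendieck ring, so every irreducible module is a $\theta$-cluster monomial.

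\begin{remark}
The modules $W(k,m,p)$ correspond to Speh representations, and their classes are solid minors. In this seed, \eqref{eq:square} has the same shape as the quadratic relation between the connected principal and almost-principal minors of a symmetric matrix. Laurent formulas for matrix entries in terms of those minors were found in \cite{KP,STW}.
\end{remark}

\section{Framings and affine Hecke algebras}\label{sec:appl}

\subsection{Non-trivial framings}

Now let $\lambda$ be arbitrary. We trade the framing for additional vertices, as in Crawley-Boevey's construction for quiver varieties. Let $\Gamma_\lambda$ be obtained from $\Gamma$ by adding two vertices $\infty\neq\theta\infty$, together with $\lambda(i)$ arrows $\infty\to i$ and $\lambda(i)$ arrows $\theta i\to\theta\infty$, for each $i\in J$. We give $\Gamma_\lambda$ the trivial framing.

Let $\mathcal C_\infty$ be the category of KLR modules for $\Gamma_\lambda$ of weights $\beta+\infty$, with $\beta\in\N[J]$, which are annihilated by the central element $\sum_{\nu_k=\infty}x_ke(\nu)$. It contains all the irreducible modules of these weights. It is also stable under convolution with KLR modules for $\Gamma$. For $X\in\mathcal C_\infty$, set
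\[
\Phi(X)=e\,\I(X),\qquad\text{where }e=\sum_{\nu_1=\infty}e(\nu).
\]

\begin{prop}\label{pro:Phi}
Let $X\in\mathcal C_\infty$ be a non-zero module of weight $\beta+\infty$. Then $\Phi(X)$ is a non-zero $\tR(\beta+\theta\beta;\lambda)$-module, which is irreducible if $\I(X)$ is. Moreover, $\Phi(X\circ L)\cong\Phi(X)\rtimes L$ for every KLR module $L$ for $\Gamma$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the orientifold KLR algebra of $\Gamma_\lambda$ acting on $\I(X)$, and let $n$ be the height of $\beta$. The algebra $e\mathcal Ae$ has a PBW basis indexed by the stabilizer of $1$ in $\weyl_{n+1}$. This is a copy of $\weyl_n$ with Coxeter generators $s_1s_0s_1,s_2,\dots,s_n$. Reduced expressions in these generators remain reduced in $\weyl_{n+1}$, since each sign change creates exactly two additional inversions. So $e\mathcal Ae$ is generated by the idempotents, the $x_le$, the element $\tau_1\tau_0\tau_1e$ and $\tau_2e,\dots,\tau_ne$. The element $x_1e$ is central in it.

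Set $x_1=0$ in the polynomial representation, and lower all indices by one. The formulas of \S\ref{ss:def} show that $\tau_1\tau_0\tau_1e(\infty\nu)$ becomes $\pm\tau_0e(\nu)$ for the framing $\lambda$. The other generators become the remaining generators of $\tR(\beta+\theta\beta;\lambda)$. The degrees agree, and comparison of the PBW bases gives
\[
e\mathcal Ae/(x_1e)\cong\tR(\beta+\theta\beta;\lambda).
\]
The element $\sum_{k,\nu}(\delta_{\nu_k,\infty}-\delta_{\nu_k,\theta\infty})x_ke(\nu)$ is $\weyl_{n+1}$-invariant, and hence central in $\mathcal A$. It annihilates $X$, so it annihilates $\I(X)$. Therefore $x_1e$ acts by zero on $\Phi(X)$.

If $\mu\infty\mu'$ is a word in $\ch X$, then $\infty\mu'\mu^\dagger$ occurs in $\ch\I(X)$, by Lemma~\ref{lem:mackey}. So $\Phi(X)\neq0$. A non-zero idempotent truncation of an irreducible module is irreducible.

Finally, write $\I(X)\rtimes L=\bigoplus_u\tau_u\otimes\I(X)\otimes L$, with $u$ running over the shortest coset representatives. Applying $e$ leaves the summands $\tau_u\otimes e\I(X)\otimes L$ with $u(1)=1$. These $u$ are exactly the coset representatives occurring in $\Phi(X)\rtimes L$. Hence the natural map $\Phi(X)\rtimes L\to\Phi(X\circ L)$ is bijective.
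\end{proof}

\begin{theorem}\label{thm:framed}
Let $\lambda$ be any framing, and let $L_0\in\mathcal C_\infty$ be irreducible.
\begin{enumerate}
\item If $L_0^\dagger\circ L_0$ is irreducible, then so is $\Phi(L_0)$.
\item Suppose that $L_0$ is real, and let $L_1,\dots,L_r$ be real modules for $\Gamma$. Assume that $\dd(L_a^\dagger,L_a)\le1$ for $0\le a\le r$, and that $L_b$ commutes with $L_a$ and $L_a^\dagger$ for all $a\ne b$. Then $\Phi(L_0)\rtimes(L_1\circ\dots\circ L_r)$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorems~\ref{thm:transfer} and~\ref{thm:pairwise} to $\Gamma_\lambda$, and use Proposition~\ref{pro:Phi}.
\end{proof}

\subsection{Affine Hecke algebras of type $\mathtt B$}

Let $\mathcal H_n^{\mathtt B}$ be the complex affine Hecke algebra of \cite[\S3.1]{EK}. It has generators $T_0,\dots,T_{n-1}$ and $X_1^{\pm1},\dots,X_n^{\pm1}$, and parameters $p_0,p_1\in\C^\times$ with $p_0^2\neq1\neq p_1^2$. Roots of unity are allowed. Let $\mathcal H_n^{\mathtt A}$ be the subalgebra obtained by omitting $T_0$. We write $\times$ for the induction product in type $\mathtt A$. Given an $\mathcal H^{\mathtt A}_n$-module $\pi$, let $\pi^\vee$ be its twist by $X_k\mapsto X_{n+1-k}^{-1}$, $T_k\mapsto T_{n-k}$.

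\begin{corollary}\label{cor:hecke}
Let $\pi$ be an irreducible $\mathcal H_n^{\mathtt A}$-module on which no $X_k$ has an eigenvalue in $\{\pm p_0^{\pm1}\}$.
\begin{enumerate}
\item If $\pi\times\pi^\vee$ is irreducible, then $\mathcal H_n^{\mathtt B}\otimes_{\mathcal H_n^{\mathtt A}}\pi$ is irreducible.
\item The module $\mathcal H_{2n}^{\mathtt B}\otimes_{\mathcal H_{2n}^{\mathtt A}}(\pi\times\pi)$ is irreducible if and only if $\pi\times\pi$ and $\pi\times\pi^\vee$ are irreducible.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $J$ consist of the eigenvalues of the $X_k$ on $\pi$ and their inverses. Draw the arrows $i\to p_1^2i$, and let $\theta i=i^{-1}$. By \cite[Theorem 1.1]{PAW}, the finite-dimensional $\mathcal H^{\mathtt B}_n$-modules with eigenvalues in $J$ form a category equivalent to that of ungraded finite-dimensional orientifold KLR modules on which the $x_l$ are nilpotent. (For $\pm1\notin J$, this goes back to \cite{VV2}.) The framing is supported on $\pm p_0^{\pm1}$, so it vanishes on $J$. The generators $y_l$, $\psi_0$ and $\psi_k$ $(k\geq1)$ of \cite{PAW} correspond to our $-x_l$, $\tau_0$ and $-\tau_k$.

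On the parabolic subalgebras of type $\mathtt A$, the isomorphism of \cite{PAW} restricts to an isomorphism of Brundan--Kleshchev--Rouquier type. So the equivalences commute with restriction, and therefore with induction. The irreducible nilpotent modules are exactly the graded irreducible modules with the grading forgotten. Finally, $\vee$ and $\dagger$ have the same effect on characters, so they correspond on irreducible modules. The claims now follow from Theorem~\ref{thm:transfer} and Corollary~\ref{cor:powers}.
\end{proof}

\end{document}
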